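# Overlaps of random ranges determine the size of ε-nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Zhivotovskiy bounded the size of ε-nets in terms of the VC-dimension, Alexander's capacity and the doubling constant. We replace the doubling constant by an exponential moment of the overlap of two independent random ranges. For a fixed measure, we obtain a bound that implies both of their main upper bounds and can be smaller by a factor $\log(1/\varepsilon)$. For the worst-case measure, we also prove a converse valid in *every* range space. The overlap parameter thus determines the growth of ε-nets up to a factor $O(d)$, where $d$ is the VC-dimension. As a consequence, we characterize the range spaces with ε-nets of size $O(1/\varepsilon)$ by forbidden configurations.

## 1. Introduction

Let $(X,\mathcal R)$ be a range space. Throughout, $P$ is a finitely supported probability measure on $X$, and ranges with the same trace on its support are identified. Let $N(P,\varepsilon)$ be the least size of an *ε-net*, that is, a subset of $\operatorname{supp}P$ meeting every range $R$ with $P(R)\ge\varepsilon$. Put
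$$f(\varepsilon)=\sup_P N(P,\varepsilon).$$
Let $u(\varepsilon)\le f(\varepsilon)$ be the same supremum over uniform measures on finite subsets of $X$. Both functions are non-increasing and vanish for $\varepsilon>1$.

We write $d\ge1$ for an upper bound on the VC-dimension. Logarithms are natural, and $\log^+=\max(\log,0)$. Constants are absolute unless a dependence is indicated.

### 1.1 Previous results

The classical bound is $f(\varepsilon)=O(\frac d\varepsilon\log\frac1\varepsilon)$ [HW, BEHW, KPW]. It can be improved for range spaces of small shallow-cell complexity [Va, CGKS, MDG]. The strongest general upper bound we know of is due to Kupavskii and Zhivotovskiy [KZ], and it implies these results. To state it, fix $P$ and define *Alexander's capacity*
$$\tau(\varepsilon)=\max\Big\{1,\ \sup_{\eta\ge\varepsilon}\frac1\eta\, P\Big(\bigcup_{P(R)\le\eta}R\Big)\Big\}.$$
Let $D\ge1$ bound the *doubling constant*. This means that, for each $\eta\ge\varepsilon$, any family of ranges of measure at most $2\eta$ whose pairwise symmetric differences have measure at least $\eta$ has at most $D$ members. With $\tau_i=\tau(2^i\varepsilon)$ and $z=1+\lceil\log_2(1/\varepsilon)\rceil$, the main theorem of [KZ] gives
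$$N(P,\varepsilon)=O\Big(\sum_{i=1}^z\tau_i\Big(d+\log\frac D{\tau_i}\Big)\Big)\qquad\text{if }D\ge2\tau_1,\tag{1}$$
$$N(P,\varepsilon)=O\Big(dD\log\frac1{\varepsilon D}\Big)\qquad\text{if }D\le\frac1{2\varepsilon}.\tag{2}$$
Its authors propose the doubling constant as the right general parameter for ε-nets. Their bounds are attained by particular examples, but they are not tight in every range space.

Superlinear lower bounds are known for specific constructions [KPW, Al, PT]. Recently, Hoshen and Samotij [HS] proved a lower bound for almost-regular uniform linear hypergraphs of large degree, and deduced the optimal bound for lines in the plane.

Several sufficient conditions for nets of size $O(1/\varepsilon)$ are known [PR, KS, Pa]. Keller and Smorodinsky [KS, Problem 1.1] state the general problem of determining all classes of hypergraphs with such nets.

### 1.2 New results

**Definition.** An *$(A,m)$-witness at scale $\varepsilon$* consists of a measure $P$ and a random range $R$ such that $P(R)\ge\varepsilon$ always, and
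$$\mathbb E\big[\omega e^{m\omega}\big]\le A\varepsilon^2,\qquad\text{where }\omega=P(R\cap R')$$
and $R'$ is an independent copy of $R$. Let $M(P,\varepsilon)$ be the supremum of the $m\ge0$ for which there is an $(8,m)$-witness with measure $P$, or $0$ if there is none. Put $M(\varepsilon)=\sup_PM(P,\varepsilon)$.

One always has $\mathbb E\omega\ge\varepsilon^2$. Informally, a witness covers the space evenly, and two of its ranges through a common random point overlap in measure $O(1/m)$.

**Theorem 1 (two-sided bound).** *For every range space of VC-dimension at most $d$ and every $\varepsilon\in(0,1]$,*
$$c\,M(\varepsilon)\le u(\varepsilon)\le f(\varepsilon)\le f(2\varepsilon)+Cd\,M(\varepsilon).$$
*Consequently,*
$$c\sup_{\eta\ge\varepsilon}\eta M(\eta)\ \le\ \sup_{\eta\ge\varepsilon}\eta f(\eta)\ \le\ 2Cd\,\sup_{\eta\ge\varepsilon}\eta M(\eta).\tag{3}$$

Thus, for any positive non-decreasing $g$, a range space of finite VC-dimension has ε-nets of size $O(g(1/\varepsilon)/\varepsilon)$ for all measures **if and only if** $M(\varepsilon)=O(g(1/\varepsilon)/\varepsilon)$.

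The factor $d$ cannot be improved (Section 3). The new parameter is always dominated by the doubling constant (Section 5):
$$M(P,\varepsilon)\le\frac2\varepsilon\log^+(1024\,\varepsilon D).\tag{4}$$

Our second theorem improves (1) and (2) in their own setting, for each fixed measure and with no loss in $d$. Let $\mathcal H$ be a nonempty family of ranges with measures in $[\eta,2\eta]$. Define
$$a=\frac{P(\bigcup\mathcal H)}\eta,\qquad \rho(R,R')=\frac{P(R\cap R')}\eta,\qquad \mathcal E(\delta,t)=\min_\nu\ \mathbb E\big[e^{t\rho(R,R')}\mathbf 1\{\rho(R,R')\ge\delta\}\big].$$
Here $\nu$ runs over distributions on $\mathcal H$, and $R,R'$ are independent with law $\nu$. Let $\Pi(\delta)$ be the largest size of a subfamily of $\mathcal H$ with pairwise $\rho<\delta$.

**Theorem 2 (fixed measure).** *Let $0<\delta\le1/2$, $t\ge0$ and $\ell=\frac d\delta\log\frac1\delta$. Then $\mathcal H$ has a hitting set in $\operatorname{supp}P$ of size*
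$$O\Big(\min\Big\{a(t+\ell)+\frac1{\mathcal E(\delta,t)},\ \ \ell\,\Pi(\delta)\Big\}\Big).$$
*Moreover, $\mathcal E(\delta,t)\ge e^{t\delta}/\Pi(\delta)$, and $\Pi(1/2)\le D$ whenever $\eta\ge\varepsilon$. The case $\delta=1/2$, summed over dyadic scales, implies both (1) and (2).*

The improvement is strict already for the family of all pairs of an $n$-set, with the uniform measure and $\varepsilon=2/n$. Here the doubling constant is $\binom n2$ and $\tau_1=n/4$. So (1) has order $n\log n$, and (2) does not apply. Since $\Pi(1/2)\le n/2$, Theorem 2 gives $O(n)$. In this range space $f(\varepsilon)\le 2/\varepsilon$ for every $\varepsilon$, so the doubling constant admits no converse like Theorem 1.

For an integer $k\ge2$, a *$(k,K)$-configuration* consists of a set $V$ of $n\ge1$ points and $n$ ranges such that:

- each of the ranges contains between $k$ and $Kk$ points of $V$;
- each point of $V$ lies in at most $Kk$ of the ranges;
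- any two of the ranges share at most one point of $V$.

**Theorem 3 (linear-size nets).** *There is an absolute constant $K_0$ such that the following are equivalent for every range space.*

*(a) $f(\varepsilon)=O(1/\varepsilon)$.*

*(b) $u(\varepsilon)=O(1/\varepsilon)$.*

*(c) For some $k\ge2$, the range space contains no $(k,K_0)$-configuration.*

The proofs of Theorems 1 and 3 apply verbatim to a class of range spaces, with suprema also taken over the class. Hence Theorem 3 answers [KS, Problem 1.1] for all classes closed under restriction to vertex subsets.

The converse statements necessarily concern the worst-case measure. For a single measure, adding one point of negligible mass to all ranges gives a net of size one and barely changes the overlaps.

## 2. Tools

We use three published results.

**The ε-net theorem** [HW, BEHW]. Let $k\ge1$ and $s\ge0$. With probability at least $1-e^{-s}$, every range missing $k$ independent samples from $P$ has measure at most $C(d\log(2+k/d)+s)/k$. In particular, δ-nets of size $O(\frac d\delta\log\frac1\delta)$ exist for $\delta\le1/2$.

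**Talagrand's inequality** [Ta, Theorem 4.1.1]. For a nonempty subset $\mathcal B$ of a finite product probability space, put
$$d_T(y,\mathcal B)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{y'\in\mathcal B}\sum_{i:\,y_i\ne y_i'}\alpha_i.$$
Then $\Pr(\mathcal B)\,\mathbb E e^{d_T^2/4}\le1$. By Jensen's inequality, $\Pr(\mathcal B)\le\exp(-\mathbb Ed_T^2/4)$.

**The Motzkin–Straus theorem** [MS]. In a graph of clique number $q$, two independent identically distributed vertices are adjacent with probability at most $1-1/q$.

For an $(A,m)$-witness, put $h(x)=\Pr(x\in R)$. Then
$$\varepsilon^2\le(\mathbb EP(R))^2=\Big(\int h\,dP\Big)^2\le\int h^2\,dP=\mathbb E\omega.$$
Since $x\mapsto xe^{mx}$ is convex and increasing on $[0,\infty)$, it follows that
$$\mathbb EP(R)\le\sqrt A\,\varepsilon,\qquad m\varepsilon^2\le\log A.\tag{5}$$

We also need a localized form of the ε-net theorem.

**Lemma 4.** *Let $Y$ consist of $n\ge1$ independent samples from $P$. Fix $W\subseteq X$ and $s\ge0$. With probability at least $1-e^{-s}$, every range $R$ missing $Y$ satisfies*
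$$nP(R\cap W)\le C_0\big(d\log(2+nP(W)/d)+s\big).$$

*Proof.* Put $w=nP(W)$. If $w\le8(s+1)$, the claim is trivial for $C_0\ge12$. Otherwise, by Chernoff's bound, at least $\lceil w/2\rceil$ samples fall in $W$, except with probability $e^{-w/8}\le e^{-s-1}$. Conditionally on this event, the first $\lceil w/2\rceil$ of them are independent samples from $P(\cdot\mid W)$. Apply the ε-net theorem to them with parameter $s+1$. The total failure probability is at most $2e^{-s-1}\le e^{-s}$. ∎

## 3. The upper bound in Theorem 1

Two ranges that avoid independent samples have small overlap. Estimates of this kind come from the analysis of majority votes in PAC learning [Si, AHLZ, RZ]. We prove the form we need, using the level-set idea of [AHLZ].

**Lemma 5.** *Let $Y$ consist of $n\ge1$ independent samples from $P$. Let $R\in\mathcal R\cup\{\emptyset\}$ be random, depending arbitrarily on $Y$, and always disjoint from $Y$. If $(Y',R')$ is an independent copy of $(Y,R)$, then*
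$$\mathbb E\exp\Big(\frac{nP(R\cap R')}{C_1d}\Big)\le2$$
*for an absolute constant $C_1\ge1$.*

*Proof.* Put $\mu=(n/d)P$. By Lemma 4, for every fixed $W$ and $s\ge0$,
$$\Pr\big[\mu(R\cap W)>C_0(\log(2+\mu(W))+s)\big]\le e^{-s}.\tag{6}$$
Let $h(x)=\Pr(x\in R)$, and let $W_b=\{h>b\}$ for $0<b\le1$. Integrating (6) gives
$$b\,\mu(W_b)\le\mathbb E\mu(R\cap W_b)\le C_0\big(\log(2+\mu(W_b))+1\big).$$
Since $\log(2+x)+1=O(x^{1/3})$ for $x\ge1$, we get $\mu(W_b)\le C'b^{-3/2}$. By independence,
$$\mathbb E\mu\big((R\cap R')\setminus W_b\big)=\int_{\{h\le b\}}h^2\,d\mu\le\int_0^b2v\,\mu(W_v)\,dv\le4C'\sqrt b.$$

Take $b=e^{-2s}$. By Markov's inequality, $\mu((R\cap R')\setminus W_b)\le4C'$ except with probability $e^{-s}$. By (6), $\mu(R\cap W_b)=O(1+s)$ except with probability $e^{-s}$. Hence
$$\Pr[\mu(R\cap R')>C''(1+s)]\le2e^{-s}\qquad\text{for all }s\ge0.$$
Integrating this tail bound proves the lemma for large enough $C_1$. ∎

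**Proposition 6.** *For every $P$, we have $N(P,\varepsilon)\le f(2\varepsilon)+2C_1d\,M(P,\varepsilon)$.*

*Proof.* Put $n=N(P,\varepsilon)-f(2\varepsilon)-1$. We may assume $n\ge0$. For $Y\in(\operatorname{supp}P)^n$, let $\mathcal H_Y$ be the family of ranges of measure at least $\varepsilon$ that miss $Y$. It is nonempty.

We claim that some distribution $\nu_Y$ on $\mathcal H_Y$ satisfies
$$\nu_Y\{R:x\in R\}\le2\varepsilon\qquad\text{for all }x\in\operatorname{supp}P.\tag{7}$$
Otherwise, the minimax theorem gives a probability measure $Q$ on $\operatorname{supp}P$ with $Q(R)>2\varepsilon$ for all $R\in\mathcal H_Y$. A smallest $2\varepsilon$-net for $Q$, together with $Y$, is then an ε-net for $P$. Its size is at most $n+f(2\varepsilon)<N(P,\varepsilon)$, a contradiction.

Draw $Y\sim P^n$ and then $R\sim\nu_Y$. We show that $R$ is an $(8,m)$-witness for $m=(n+1)/(2C_1d)$.

Fix $x\in\operatorname{supp}P$. Given $Y$, let $R_x$ have law $\nu_Y$ conditioned on containing $x$. If that event is null, put $R_x=\emptyset$. In either case $R_x$ misses $Y$. For independent copies, (7) gives
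$$\mathbb E\big[\mathbf 1\{x\in R\cap R'\}\,e^{mP(R\cap R')}\big]\le4\varepsilon^2\,\mathbb Ee^{mP(R_x\cap R_x')}\le8\varepsilon^2.$$
The last step is Lemma 5 if $n\ge1$. If $n=0$, it follows from $m\le1/2$.

Multiplying by $P(x)$ and summing over $x$ gives $\mathbb E[\omega e^{m\omega}]\le8\varepsilon^2$. Thus $M(P,\varepsilon)\ge m$, as required. ∎

This proves the upper bound in Theorem 1. Iterating it gives
$$\varepsilon f(\varepsilon)\le Cd\sum_{i\ge0}2^{-i}\,(2^i\varepsilon)M(2^i\varepsilon),$$
which implies the upper bound in (3).

The factor $d$ is necessary. For the family of all subsets of a $d$-set, $f(1/2)\ge d/2$ and $f(1)=1$, whereas (5) gives $M(\eta)\le4\log8$ for all $\eta\ge1/2$.

## 4. The lower bound in Theorem 1

We prove a slightly stronger statement, which needs no assumption on the VC-dimension.

**Proposition 7.** *For every $A\ge1$ there is $c_A>0$ such that, if an $(A,m)$-witness at scale $\varepsilon$ exists, then $u(\min\{2\varepsilon,1\})\ge c_Am$.*

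We follow the outline of [HS]: a random sample is "good", subsets of good sets are good, and a fixed good set is exponentially unlikely to be a net. To handle arbitrary intersections and measures, we use two changes of measure and Talagrand's inequality.

For a random set $S$ with finitely many values, we again write $\omega=P(S\cap S')$, where $S'$ is an independent copy. Given probability densities $g_S$ with respect to $P$ and a sample $y\sim P^r$, put
$$L_S(y)=\prod_{i=1}^rg_S(y_i),\qquad Z(y)=\mathbb E_SL_S(y).$$
Then
$$\mathbb E_yZ=1,\qquad\mathbb E_y[L_SL_{S'}]=\Big(\int g_Sg_{S'}\,dP\Big)^r.\tag{8}$$

**Lemma 8.** *Let $0<\theta\le1/16$, and let $S$ be a random set with $P(S)\ge\theta$ always. Let $\mathcal B$ be the event that every possible value of $S$ contains fewer than $8\theta r$ entries of $y\sim P^r$. Then*
$$\Pr(\mathcal B)\le\exp\Big(-\frac{\theta^2r}{20\,\mathbb E[\omega e^{256r\omega}]}\Big).$$

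*Proof.* Assume that $\mathcal B$ is nonempty. Use the densities
$$g_S=1+16\theta\Big(\frac{\mathbf 1_S}{P(S)}-1\Big).$$
They satisfy
$$0\le g_S\le17,\qquad\int_Sg_S\,dP\ge16\theta,\qquad\int g_Sg_{S'}\,dP\le1+256\omega.$$
Put $\alpha_i(y)=\mathbb E_S[L_S(y)\mathbf 1\{y_i\in S\}]$. For every $y'\in\mathcal B$,
$$\sum_{i:\,y_i=y_i'}\alpha_i(y)\le\mathbb E_S\big[L_S(y)\,\#\{i:y_i'\in S\}\big]\le8\theta r\,Z(y).$$
Therefore
$$d_T(y,\mathcal B)\,\|\alpha(y)\|_2\ge\sum_i\alpha_i(y)-8\theta r\,Z(y).$$
The expectation of the right side is at least $16\theta r-8\theta r=8\theta r$. Also,
$$\mathbb E_y\|\alpha\|_2^2=r\,\mathbb E_{S,S'}\Big[\int_{S\cap S'}g_Sg_{S'}\,dP\cdot\Big(\int g_Sg_{S'}\,dP\Big)^{r-1}\Big]\le289\,r\,\mathbb E[\omega e^{256r\omega}].$$
By Cauchy–Schwarz,
$$\mathbb Ed_T^2\ge\frac{64\,\theta^2r}{289\,\mathbb E[\omega e^{256r\omega}]}.$$
Talagrand's inequality finishes the proof, since $16/289>1/20$. ∎

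*Proof of Proposition 7.* Some range is nonempty, so $u(1)\ge1$. We may therefore assume that $m$ is large in terms of $A$. By (5), we may then assume $\varepsilon\le1/(8\sqrt A)$.

**Step 1: trimming.** Let $b=\log(64A)$, let $B=\{x:P(x)>b/m\}$, and let $h(x)=\Pr(x\in R)$. If $R\cap R'$ meets $B$, then $m\omega\ge b$. Hence $e^b\int_Bh^2\,dP\le A\varepsilon^2$, and Cauchy–Schwarz gives $\mathbb EP(R\cap B)\le\varepsilon/8$.

By Markov's inequality and (5), with probability at least $1/2$ we have both $P(R\cap B)\le\varepsilon/2$ and $P(R)\le1/2$. Condition on this event and put $S=R\setminus B$. With $\theta=\varepsilon/2$, and with $\omega$ now referring to $S$,
$$\theta\le P(S)\le\tfrac12,\qquad\mathbb E[\omega e^{m\omega}]\le4A\varepsilon^2.$$
Let $\mathcal S$ be the set of possible values of $S$.

Choose $\gamma=\gamma(A)\in(0,1/2]$ with $\gamma\log(e/\gamma)\le1/(20480A)$. Let $n=\lfloor c'm\rfloor$, where $c'=c'(A)>0$ is so small that
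$$260n\le m,\qquad64An\varepsilon^2\le\tfrac14,\qquad\frac{nb}{\gamma m}\le\tfrac18.$$
The middle condition can be met because of (5). Since $m$ is large in terms of $A$, so is $n$. Draw $Y=(y_1,\dots,y_n)\sim P^n$.

**Step 2: the sample is often good.** Call $T\subseteq X$ *good* if some distribution on the members of $\mathcal S$ disjoint from $T$ satisfies
$$\mathbb E[\omega e^{256n\omega}]\le64A\varepsilon^2.$$
Subsets of good sets are good. We claim that the set of entries of $Y$ is good with probability at least $1/2$.

Use the densities $g_S=\mathbf 1_{X\setminus S}/(1-P(S))$. They satisfy
$$\int g_Sg_{S'}\,dP=1+\frac{\omega-P(S)P(S')}{(1-P(S))(1-P(S'))}\le1+4\omega.$$
By (8),
$$\operatorname{Var}Z\le\mathbb E[e^{4n\omega}-1]\le4n\,\mathbb E[\omega e^{4n\omega}]\le16An\varepsilon^2.$$
So $Z\ge1/2$ with probability at least $3/4$.

Put $U(Y)=\mathbb E_{S,S'}[L_SL_{S'}\,\omega e^{256n\omega}]$. By (8),
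$$\mathbb EU\le\mathbb E[\omega e^{260n\omega}]\le4A\varepsilon^2.$$
So $U\le16A\varepsilon^2$ with probability at least $3/4$.

When both events hold, reweight the law of $S$ by $L_S(Y)/Z(Y)$. The new law is supported on sets missing $Y$. Under it, the expectation of $\omega e^{256n\omega}$ is $U/Z^2\le64A\varepsilon^2$. This proves the claim.

**Step 3: small good sets are not nets.** Call $S\in\mathcal S$ *rich* if it contains at least $2\varepsilon n=4\theta n$ entries of $Y$. Put $k=\lfloor\gamma n\rfloor$. For $I\subseteq[n]$ of size $k$, let $E_I$ be the event that $Y_I=\{y_i:i\in I\}$ is good and meets every rich set.

Condition on the entries indexed by $I$, and suppose that $Y_I$ is good. Fix a distribution certifying this. On $E_I$, no set in its support is rich. Each such set therefore contains fewer than $4\theta n\le8\theta r$ of the remaining $r=n-k$ entries. Lemma 8 gives
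$$\Pr(E_I)\le\exp\Big(-\frac{\theta^2r}{1280A\varepsilon^2}\Big)\le\exp\Big(-\frac n{10240A}\Big).$$
There are at most $(e/\gamma)^{\gamma n}$ choices of $I$. Hence the probability that some $E_I$ occurs is at most $e^{-n/(20480A)}\le1/8$.

If $Y$ is good and no $E_I$ occurs, then any set of sample points meeting all rich sets has more than $k$ elements, and hence at least $\gamma n$. This happens with probability at least $3/8$.

**Step 4: removing repetitions.** Let $V$ be the set of sampled points outside $B$. Let $J\subseteq V$ consist of those sampled more than once. Then
$$\mathbb E|J|\le\binom n2\sum_{x\notin B}P(x)^2\le\frac{n^2b}{2m}.$$
So $|J|\le\gamma n/2$ with probability at least $7/8$. Fix a sample for which this and the conclusion of Step 3 both hold. A rich set then exists, so $V\ne\emptyset$.

Let $T$ be a $2\varepsilon$-net for the uniform measure on $V$. If a rich set $S=R\setminus B$ misses $J$, then $|R\cap V|\ge2\varepsilon n\ge2\varepsilon|V|$. So $T$ meets $R\cap V\subseteq S$. Thus $T\cup J$ meets all rich sets, and $|T|\ge\gamma n/2\ge c_Am$. ∎

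Taking $A=8$ and using the monotonicity of $u$ completes the proof of Theorem 1.

## 5. A fixed measure

*Proof of Theorem 2.*

**The packing bound.** This is the argument of [PR, KS]. Take a maximal subfamily of $\mathcal H$ with pairwise $\rho<\delta$. Every $R\in\mathcal H$ has $P(R\mid Q)\ge\delta/2$ for some member $Q$ of it. The union of $(\delta/2)$-nets for the measures $P(\cdot\mid Q)$ therefore hits $\mathcal H$. It has size $O(\ell\,\Pi(\delta))$.

**The exponential-moment bound.** As in [MDG, KZ], we sample and then repair. The new point is to choose the packing after sampling, and to bound its size by testing $\mathcal E$ on its own distribution.

Let $Y$ consist of $n=\lceil Ka(t+\ell)\rceil$ independent samples from $P(\cdot\mid\bigcup\mathcal H)$, where $K$ is a large absolute constant. Put $T=n/a$ and $\beta=T/(4C_0)$. For large $K$,
$$C_0d\log(2+2T/d)\le T\delta/4,\qquad\beta\ge t,\qquad\beta\delta\ge5d\log(1/\delta).$$
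The first inequality holds because $\log(2+2x)/x$ is decreasing and $T/d\ge K\delta^{-1}\log(1/\delta)$.

Fix $Q\in\mathcal H$. Let $G$ be the maximum of $\rho(R,Q)$ over the $R\in\mathcal H$ missing $Y$, or $0$ if there are none. Apply Lemma 4 to the conditional measure, with $W=Q$ and $s=2\beta v$. It gives $\Pr(G\ge v)\le e^{-2\beta v}$ for all $v\ge\delta$. Hence
$$\mathbb E\big[e^{tG}\mathbf 1\{G\ge\delta\}\big]\le e^{-\beta\delta}+\int_\delta^\infty\beta e^{-\beta v}\,dv\le2\delta^{5d}.\tag{9}$$

Let $\mathcal F(Y)$ be a maximal family of members of $\mathcal H$ that miss $Y$ and have pairwise $\rho<\delta^2/8$. Fewer than $j=\lceil4/\delta\rceil$ of its members have $\rho(R,Q)\ge\delta$. Otherwise, since $4\le j\delta\le4.5$, inclusion–exclusion would give
$$2\ge\frac{P(Q)}\eta\ge j\delta-\binom j2\frac{\delta^2}8>2.$$
Together with (9), this shows that for every fixed $Q\in\mathcal H$,
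$$\mathbb E\sum_{R\in\mathcal F(Y)}e^{t\rho(R,Q)}\mathbf 1\{\rho(R,Q)\ge\delta\}\le8\delta^{5d-1}.\tag{10}$$

Put $\phi=\mathbb E|\mathcal F(Y)|$. If $\phi>0$, then $\nu(R)=\Pr(R\in\mathcal F(Y))/\phi$ is a distribution on $\mathcal H$. Averaging (10) over $Q\sim\nu$ yields
$$\phi\,\mathcal E(\delta,t)\le8\delta^{5d-1}.$$
This also holds if $\phi=0$.

For each $S\in\mathcal F(Y)$, add to $Y$ a $(\delta^2/16)$-net for $P(\cdot\mid S)$. By the maximality of $\mathcal F(Y)$, the result hits $\mathcal H$. The expected number of added points is
$$O\Big(\phi\,\frac d{\delta^2}\log\frac1\delta\Big)=O\Big(\frac{d\,\delta^{5d-4}}{\mathcal E(\delta,t)}\Big)=O\Big(\frac1{\mathcal E(\delta,t)}\Big).$$
Since $n=O(a(t+\ell))$, this proves the bound.

**Comparison with the doubling constant.** Join two members of $\mathcal H$ when $\rho<\delta$. This graph has clique number $\Pi(\delta)$. By Motzkin–Straus, every distribution on $\mathcal H$ satisfies
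$$\Pr(\rho(R,R')\ge\delta)\ge1/\Pi(\delta).\tag{11}$$
Hence $\mathcal E(\delta,t)\ge e^{t\delta}/\Pi(\delta)$. If $\rho(R,R')<1/2$, then $P(R\triangle R')>\eta$. So $\Pi(1/2)\le D$ for $\eta\ge\varepsilon$.

For any $b\ge a$, take $\delta=1/2$ and $t=2\log^+(D/b)$. We obtain a hitting set of size
$$O\big(\min\{b(d+\log^+(D/b)),\ dD\}\big).\tag{12}$$
Apply this to each nonempty family $\mathcal H_i=\{R:\eta_i\le P(R)<2\eta_i\}$, where $\eta_i=2^{i-1}\varepsilon$ and $1\le i\le z$. The choice $b=2\tau_i$ gives (1).

For (2), use the bound $O(dD)$ on the $O(\log\frac1{\varepsilon D})$ scales with $\eta_i\le1/D$. On the remaining scales, use (12) with $b=1/\eta_i$. Their total contribution is
$$O\Big(\sum_{j\ge0}2^{-j}D(d+j+1)\Big)=O(dD).\qquad∎$$

*Proof of (4).* Take an $(8,m)$-witness with measure $P$. By (5), $P(R)<4\varepsilon$ with probability at least $1/4$. So one of $\mathcal H_1,\mathcal H_2$ has probability at least $1/8$. By (11), $\Pr(\omega\ge\varepsilon/2)\ge1/(64D)$. Therefore
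$$\frac\varepsilon2\,e^{m\varepsilon/2}\cdot\frac1{64D}\le8\varepsilon^2,$$
which gives (4). ∎

## 6. Linear-size nets

**Lemma 9.** *If a range space contains a $(k,K)$-configuration on $n$ points, then*
$$u(k/n)\ge c_K\,\frac nk\log k,$$
*where $c_K>0$ depends only on $K$. This remains true if two ranges of the configuration may share two points.*

*Proof.* Let $P$ be uniform on $V$, and let $R$ be uniform among the $n$ ranges. Put $\varepsilon=k/n$ and $m=(\log k)/(K\varepsilon)\le n/2$.

The degree bound gives $\mathbb E\omega\le K^2\varepsilon^2$. For two different members of the configuration, $m\omega\le1$. Such pairs therefore contribute at most $eK^2\varepsilon^2$ to $\mathbb E[\omega e^{m\omega}]$. Equal pairs contribute at most $n^{-1}K\varepsilon e^{mK\varepsilon}=K\varepsilon^2$. Thus we have a $(4K^2,m)$-witness, and Proposition 7 applies. ∎

*Proof of Theorem 3.* Clearly (a) implies (b), and (b) implies (c) by Lemma 9. Suppose that (a) fails, and fix $k\ge2$. We find a $(k,K_0)$-configuration with $K_0=180000$.

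If the VC-dimension is infinite, every finite set system occurs among the traces. For a prime $p>k$, the point set $[k]\times\mathbb F_p$ with the lines of slopes $1,\dots,k$ is a $(k,1)$-configuration, and we are done.

Otherwise, (3) shows that $\varepsilon M(\varepsilon)$ is unbounded. Choose an $(8,m)$-witness with $t=m\varepsilon$ sufficiently large in terms of $k$. By (5), $\varepsilon\le3/t$. Put $\mu=P/\varepsilon$, $v=\mu(R\cap R')$ and $q=2k$. Then
$$\mu(R)\ge1,\qquad\mathbb E[ve^{tv}]\le8\varepsilon.$$

**Step 1: choosing points.** Let $Y$ contain an independent Poisson$(\mu(x))$ number of distinguishable copies of each point $x$. Let $Y_R$ be the set of copies lying in $R$. Put
$$L_R=\frac{\mathbf 1\{|Y_R|=q\}}{\Pr(|Y_R|=q)},\qquad Z=\mathbb E_RL_R,\qquad J=|Y_R\cap Y_{R'}|.$$
For fixed $R,R'$ with $\mu$-measures $\lambda,\lambda'\ge1$, and for $0\le j\le q$,
$$\mathbb E_Y[L_RL_{R'}\mathbf 1\{J=j\}]=e^v\,\frac{v^j}{j!}\Big(\frac{q!}{(q-j)!}\Big)^2\frac{((\lambda-v)(\lambda'-v))^{q-j}}{(\lambda\lambda')^q}\le e^v\frac{(q^2v)^j}{j!}.$$
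Sum over $j$ and average over $R,R'$. Using $t\ge2(1+q^2)$ and $v\le(2/t)e^{tv/2}$, we get
$$\operatorname{Var}Z\le8(1+q^2)\varepsilon,\qquad\mathbb E[L_RL_{R'}J]\le8q^2\varepsilon,\qquad\mathbb E[L_RL_{R'}\mathbf 1\{J\ge2\}]\le\frac{8q^4\varepsilon}t.$$

We have $\mathbb EZ=1$, and $|Y|$ is Poisson with mean $1/\varepsilon$. For large $t$, Chebyshev's inequality shows that $Z\ge1/2$ and $|Y|\le2/\varepsilon$ hold together with probability more than $1/2$. By Markov's inequality, each of the last two expectations, conditioned on $Y$, exceeds four times its bound with probability at most $1/4$. Fix $Y$ satisfying all four requirements.

Reweight the law of $R$ by $L_R/Z$. This gives a distribution $\sigma$ on ranges with $|Y_R|=q$ such that
$$\mathbb E_{\sigma\otimes\sigma}J\le128q^2\varepsilon,\qquad\Pr\nolimits_{\sigma\otimes\sigma}(J\ge2)\le128q^4\varepsilon/t.$$

**Step 2: choosing ranges.** Draw $r=\lceil10/\varepsilon\rceil$ ranges independently from $\sigma$. For $y\in Y$, let $\deg y$ be the number of them containing $y$. Call a pair of drawn ranges *bad* if they share at least two copies. Since $r\varepsilon\le11$,
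$$\mathbb E\sum_{y\in Y}(\deg y)^2\le rq+128r^2q^2\varepsilon\le1500rq^2.$$
The expected number of bad pairs is at most $704rq^4/t\le r/30$. By Markov's inequality, some outcome has $\sum_y(\deg y)^2\le4500rq^2$ and at most $r/10$ bad pairs. Fix such an outcome.

Call a copy *popular* if its degree exceeds $90000q$. Popular copies take part in at most $rq/20=rk/10$ incidences. Make three deletions.

1. Delete the ranges containing more than $k$ popular copies. There are at most $r/10$.
2. Delete one range from each remaining bad pair. This removes at most $r/10$.
3. Delete every remaining range that contains a point with two or more copies. After the second deletion, each such point lies in at most one range. So this removes at most $|Y|/2\le r/10$.

At least $0.7r\ge|Y|$ ranges remain. Let $V$ be the set of points that have exactly one copy, that copy being unpopular. Each remaining range contains between $k$ and $2k$ points of $V$. Any two share at most one point of $V$, and every point of $V$ lies in at most $180000k$ of them. Keeping exactly $|V|$ of these ranges gives the required configuration. ∎

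### An application

**Corollary 10.** *For unit circles in the plane, regarded as curves, $u(\varepsilon)\ge\frac c\varepsilon\log\frac1\varepsilon$ for arbitrarily small $\varepsilon$. This matches the classical upper bound.*

*Proof.* Write $e(W)$ for the number of unit-distance pairs in $W$. Sawin [Sa], sharpening OpenAI's disproof of the unit distance conjecture, proved that there are arbitrarily large planar sets $W_0$ with $e(W_0)>|W_0|^{1.014}$. We apply the standard regularization argument of Erdős and Simonovits.

Choose a nonempty $W\subseteq W_0$ maximizing $e(W)/|W|^{1.01}$, and put $w=|W|$. The maximum exceeds $|W_0|^{0.004}$, so $w\to\infty$. For a large constant $s$, split $W$ into $s$ parts of size at most $2w/s$, the first consisting of the $\lceil w/s\rceil$ points of highest degree. By maximality, the number of unit-distance pairs meeting the first part is at most
$$s\,(4/s)^{1.01}e(W)\le e(W)/2.$$
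Delete the first part. All remaining degrees are at most $2s\,e(W)/w$.

Now repeatedly delete points of degree less than $e(W)/(4w)$. This removes at most $e(W)/4$ further pairs. A nonempty set $V$ remains, with all degrees between $k=\lceil e(W)/(4w)\rceil$ and $8sk$. Moreover, $k\ge w^{0.01}/4$.

The unit circles centred at the points of $V$ form a $(k,8s)$-configuration in the relaxed sense of Lemma 9. Two points lie on at most two unit circles, so $k(k-1)\le2|V|$. Hence $\varepsilon=k/|V|\to0$. Finally, $\log k=\Omega(\log w)=\Omega(\log(1/\varepsilon))$, and Lemma 9 gives the claim. ∎
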